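\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\SS}{\mathbb{S}}
\renewcommand{\ll}{\lambda}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{\bigwedge}
\newcommand{\pd}{\partial}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
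\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Poincar\'e series of determinantal thickenings]{Products of syzygies and Poincar\'e series of determinantal thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D02, 13D07, 14M12, 17B10}
\keywords{Determinantal thickenings, Poincar\'e series, Golod rings, Koszul homology, general linear Lie superalgebra}

\begin{abstract}
Let $S$ be the coordinate ring of the space of $m\times n$ complex matrices, and let $I\subseteq S$ be any ideal preserved by $\GL_m\times\GL_n$. We determine the multiplication on the algebra of syzygies $\Tor^S(S/I,\C)$, and we compute the terms of the infinite minimal free resolution of the residue field over $S/I$. The Poincar\'e series of $S/I$ is always rational, and we give a closed formula for it. We deduce that $S/I$ is a Golod ring if and only if its syzygies multiply trivially, and we list the ideals for which this happens. Representations of general linear Lie superalgebras are used both to control the products that survive and to prove that the others vanish.
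\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $S=\C[x_{i,j}]$ for the ring of polynomial functions on $m\times n$ matrices, where $m\geq n$, and $\mf{m}$ for its maximal homogeneous ideal. Under the action of $\GL=\GL_m(\C)\times\GL_n(\C)$ it decomposes as
\[
S=\bigoplus_{\ll}S_{\ll},\qquad S_{\ll}=\SS_{\ll}\C^m\oo\SS_{\ll}\C^n,
\]
where $\SS_{\ll}$ is the \defi{Schur functor} of the partition $\ll$. The ideal $I_{\ll}$ generated by $S_{\ll}$ is the sum of the $S_{\mu}$ with $\mu\supseteq\ll$, and every $\GL$-invariant ideal $I$ is a finite sum of such ideals \cite{DEP}. We write $\ll\in I$ when $S_\ll\subseteq I$, and call $S/I$ a \defi{determinantal thickening}. Raicu and Weyman \cite{RW18} showed that the linear strands of $\Tor^S(I,\C)$ are modules over the Lie superalgebra $\gl(m|n)$, and they conjectured a formula for their composition factors when $I=I_{\ll}$. Huang \cite{Huang} proved the conjecture and gave an algorithm for arbitrary $I$.

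These results describe the syzygies additively. But $\Tor^S(S/I,\C)$ is an algebra, and its products and Massey products govern free resolutions over the thickening itself. The basic invariant here is the \defi{Poincar\'e series}
\[
P_{S/I}(t)=\sum_{i\geq 0}\dim\Tor_i^{S/I}(\C,\C)\cdot t^i.
\]
If $I\subseteq\mf{m}^2$ and $B_I(t)=\sum_{i\geq 1}\dim\Tor_i^S(S/I,\C)\cdot t^i$, then $P_{S/I}(t)$ is bounded coefficientwise by $(1+t)^{mn}/(1-tB_I(t))$, and $S/I$ is called \defi{Golod} when equality holds \cite{Avramov}. Poincar\'e series of graded rings need not be rational \cite{Anick}, even for toric rings \cite{RS}. For monomial ideals they are rational by a theorem of Backelin \cite{Backelin}, and a formula was found by Berglund \cite{Berglund}. The goal of this article is to solve the problem for all determinantal thickenings (see Theorem~\ref{thm:main} for the formulas).

\begin{theorem*}
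Let $I\subseteq\mf{m}^2$ be a $\GL$-invariant ideal.
\begin{enumerate}
\item We have $P_{S/I}(t)=(1+t)^{mn}/D_I(t)$ for a polynomial $D_I(t)$, which differs from $1-tB_I(t)$ by an explicit sum involving dimensions of Schur modules.
\item The algebra $\Tor^S_{>0}(S/I,\C)$ is the direct product of an algebra with zero multiplication and of explicit subquotients of the algebras of syzygies of minors and of permanents.
\item The ring $S/I$ is Golod if and only if $\Tor^S_{>0}(S/I,\C)$ has zero multiplication. This fails precisely when there exist $r,s\geq 1$ for which one of the following holds:
\[
\begin{array}{lll}
(s^r,1)\in I, & ((2s)^r)\notin I, & 2s+r\leq n;\\[2pt]
(r+1,r^{s-1})\in I,\quad & (r^{2s})\notin I,\quad & 2s\leq n.
\end{array}
\]
\end{enumerate}
\end{theorem*}

The hypothesis $I\subseteq\mf{m}^2$ excludes only $\mf{m}$ and $S$. The cases of maximal minors (a Golod ring) and of $2\times 2$ minors (a Koszul ring) are classical. Herzog and Huneke \cite{HH} proved that all higher ordinary and symbolic powers are Golod. The analogue of the first assertion in (3) is false for monomial ideals \cite{Katthan}.

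One ingredient of the proof is that the linear strands of a determinantal ring form a Koszul algebra (Theorem~\ref{thm:koszul}). Algebras of this kind were introduced in \cite{GKR}, under the name of hook algebras, for Grassmannians of planes. A recent preprint of Sam, VandeBogert and Weyman \cite{SVW} concerns hook algebras and determinantal varieties. We have not had access to its full text, and we claim no novelty for Theorem~\ref{thm:koszul} or for the case of reduced $S/I$. We include a proof to keep the article self-contained. Our contribution is the passage to arbitrary thickenings.

In Section~\ref{sec:prelim} we collect background on partitions, Koszul complexes, Lie superalgebras and $A_\infty$-algebras. Section~\ref{sec:koszul} treats the ideals of minors. In Section~\ref{sec:main} we state the main theorem and work out some examples, and in Section~\ref{sec:proof} we prove it.

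\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and invariant ideals}\label{subsec:partitions}

We identify a partition $\ll$ with its set of \defi{boxes} $(i,j)$, $1\leq j\leq\ll_i$. We write $\ll'$ for its conjugate, and $(s^r)$ for the partition with $r$ parts equal to $s$. A box $b\notin\ll$ is \defi{addable} to $\ll$ if $\ll+b=\ll\cup\{b\}$ is a partition. The partition with $s$ diagonal boxes, arm lengths $\alpha_1>\cdots>\alpha_s\geq 0$ and leg lengths $\beta_1>\cdots>\beta_s\geq 0$ is denoted $(\alpha|\beta)$.

\begin{lemma}\label{lem:addable}
Suppose that $b$ is addable to $\nu$, that $b\notin\kappa$, and that $\SS_{\kappa}$ occurs in $\SS_{\nu}\oo\SS_{\ll}$. Then $\kappa$ contains every box other than $b$ which is addable to $\ll$.
\end{lemma}

\begin{proof}
Let $b=(x+1,y+1)$. Since $b\notin\ll$, any other addable box of $\ll$ lies in the first $x$ rows or in the first $y$ columns. By conjugation it is enough to prove that $\ll_i<\kappa_i$ for $i\leq x$. As $\nu$ contains $\rho=((y+1)^x)$, the partition $\ll$ is contained in one that occurs in $\SS_{\kappa/\rho}$. Since $\kappa_{x+1}\leq y$ we have $\SS_{\kappa/\rho}=\SS_{\gamma}\oo\SS_{\eta}$, where $\gamma_i=\kappa_i-y-1$ for $i\leq x$ and $\eta$ has at most $y$ columns. Pieri's rule gives $\ll_i\leq\gamma_i+y<\kappa_i$.
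\end{proof}

We regard $S=\Sym(V\oo W)$ as a polynomial functor of two vector spaces, and extend $I$ to the ideal generated by the same partitions. Thus $\ll\in I$ makes sense for every $\ll$. All constructions take place in the semisimple category of such functors, and we recover statements about matrices by setting $V=\C^m$, $W=\C^n$. The degree in $V$ is the \defi{internal degree}. On functors having equal degrees in $V$ and $W$, \defi{transposition} $\SS_{\ll}V\oo\SS_{\mu}W\mapsto\SS_{\ll'}V\oo\SS_{\mu'}W$ is a symmetric monoidal equivalence, since the two sign twists cancel. It preserves $S$ and $\bw(V\oo W)$. For a homologically graded object $F$ we write $F(t)=\sum_i[F_i]\,t^i$, where $[F_i]$ is the character. After evaluation one may replace characters by dimensions.

\subsection{The Koszul complex}\label{subsec:cubes}

For an $S$-module $M$ we write $K(M)=\bw(V\oo W)\oo M$ for the Koszul complex, $\pd$ for its differential, and $H(M)=\Tor^S(M,\C)$ for its homology. The \defi{strand} of a homogeneous element is its internal degree minus its homological degree. A subscript $+$ indicates the part of positive internal degree.

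The complex $K(S)$ of polynomial differential forms also carries the de Rham differential $d$, and $\pd d+d\pd$ is multiplication by the internal degree. The next lemma is a form of the Laplacian method of Kostant \cite{Kostant}, which was applied to chessboard complexes in \cite{FH}.

\begin{lemma}\label{lem:cubes}
There is a decomposition $K(S)=\bigoplus K_{\ll,\sigma}$, indexed by partitions $\ll$ and sets $\sigma$ of boxes addable to $\ll$, with the following properties. Each $K_{\ll,\sigma}$ is preserved by $\pd$ and $d$, and on it
\[
\pd=\sum_{b\in\sigma}\pd_b,\qquad d=\sum_{b\in\sigma}d_b,
\]
where $\pd_b$ adds the box $b$ to the partition indexing the factor in $S$, and $d_b$ removes it. These operators square to zero and anticommute, except that $\Delta_b=\pd_bd_b+d_b\pd_b$ is invertible. Moreover
\[
K_{\ll,\sigma}=\bw\langle\pd_b:b\in\sigma\rangle\oo X_{\ll,\sigma}\quad\mbox{for a subspace }X_{\ll,\sigma}\subseteq\bw(V\oo W)\oo S_{\ll},
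\]
and the only summand with $\sigma=\emptyset$ consists of the constants.
\end{lemma}

\begin{proof}
Grade $K(S)$ by the partition indexing the factor in $S$. By Pieri's rule we have $\pd=\sum\pd_i$ and $d=\sum d_i$, where $\pd_i$ has degree the $i$-th unit vector and $d_i$ has the opposite degree. Take homogeneous components of $\pd^2$, $d^2$ and $\pd d+d\pd$. We find that the only anticommutators that can be non-zero are $\Delta_i=\pd_id_i+d_i\pd_i$, and that $\sum\Delta_i$ is the internal degree. It follows that $\Delta_i$ commutes with all $\pd_j$ and $d_j$. For the standard invariant Hermitian form, $d_i$ is adjoint to $\pd_i$. The $\Delta_i$ are thus simultaneously diagonalizable, and $\pd_i=d_i=0$ on the kernel of $\Delta_i$.

On a joint eigenspace the remaining $\pd_i,d_i$ generate a Clifford algebra. The eigenspace is therefore freely generated, under the exterior algebra on these $\pd_i$, by the common kernel of the $d_i$. We split this kernel according to $\ll$. Each of the remaining $\pd_i$ is injective on it, so $\ll$ has an addable box in row $i$. We let $\sigma$ be the set of these boxes, and collect the terms with the same $(\ll,\sigma)$.
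\end{proof}

The decomposition passes to $K(I)$ and $K(S/I)$, and it gives
\begin{equation}\label{eq:H=N+Z}
H_+(S/I)=N(I)\oplus\bigoplus_b Z_b(I),\qquad Z_b(I)=\bigoplus_{\ll\notin I,\ \ll+b\in I}X_{\ll,\{b\}},
\end{equation}
where $N(I)$ is the contribution of the summands with $|\sigma|\geq 2$.

For a box $b=(i,j)$ we let $R_b=S/I_{(j^i)}=\bigoplus_{\ll\not\ni b}S_{\ll}$, and $Z_b=\bigoplus_{\ll}X_{\ll,\{b\}}$. If $\sigma$ contains a box $c\neq b$, then the image of $K_{\ll,\sigma}$ in $K(R_b)$ is contracted by $\Delta_c^{-1}d_c$. We obtain an operator $h$ on $K(R_b)$, which removes one box, such that
\begin{equation}\label{eq:homotopy}
\pd h+h\pd=1-\pr,
\end{equation}
where $\pr$ is the projection onto $\C\oplus Z_b$. In particular $H_+(R_b)=Z_b$.

\subsection{Rectangular ideals}\label{subsec:rectangles}

We call $(r+1,1)$ and $(1,r+1)$, for $r\geq 1$, the \defi{boundary boxes}. The boxes $(x+1,y+1)$ with $x,y\geq 1$ are \defi{interior}. For $b=(r+1,1)$ the ring $R_b$ is defined by the minors of size $r+1$. By Lascoux's theorem \cite{Lascoux}, \cite[Section~6.1]{Weyman}, we have $H(R_b)=\bigoplus_{s\geq 0}L^b_s$, where $L_s^b$ is the strand $rs$ and
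\begin{equation}\label{eq:lascoux}
L^b_s=\bigoplus_{\substack{\alpha_1>\cdots>\alpha_s\geq 0\\ \beta_1>\cdots>\beta_s\geq 0}}L(\alpha;\beta),\qquad L(\alpha;\beta)=\SS_{(\alpha|\beta+r)}V\oo\SS_{(\beta|\alpha+r)}W.
\end{equation}
Here $r$ is added to every entry, and $L(\alpha;\beta)$ has homological degree $s+|\alpha|+|\beta|$. For $b=(1,r+1)$ the ring $R_b$ is defined by generalized permanents, and $L_s^b$ is the transpose of (\ref{eq:lascoux}).

For interior boxes we use the following part of \cite[Theorem~3.1]{RW17}. If $b=(x+1,y+1)$ with $x\geq y\geq 1$, and if $\SS_{\ll}V\oo\SS_{\mu}W$ occurs in strand $e$ of $H_+(R_b)$, then there is an integer $a>y$ such that
\begin{equation}\label{eq:RW}
\ll'_j-x=\mu_j-y\ \mbox{ for }j\leq a,\qquad \mu_a\geq a,\qquad e\leq(x+y)a-y^2.
\end{equation}
(This representation belongs to the linear complex attached there to the rectangle with $a$ columns and $a+x-y$ rows.)

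\subsection{Representations of general linear Lie superalgebras}\label{subsec:super}

If $U=\C^{x|y}$ then $\Sym(V\oo U)=\bigoplus_{\ll}\SS_{\ll}V\oo\SS_{\ll}U$. The $\gl(U)$-module $\SS_{\ll}U$ is non-zero exactly when $(x+1,y+1)\notin\ll$. The non-zero ones are simple and pairwise non-isomorphic, and their weights are the contents of hook tableaux, for any ordering of the basis \cite{BR}, \cite{CW}. If moreover $\ll_x\geq y$, then $\SS_{\ll}U$ is \defi{typical}. It is then projective and injective among finite dimensional modules that are semisimple over the even part \cite{Kac}.

Now let $V=\C^m$ and $W=\C^n$, with $m,n$ arbitrary, and let $b=(r+1,1)$. The algebra $H(R_b)$ is the cohomology ring of the structure sheaf of a super Grassmannian, with the strand as cohomological degree \cite[Theorem~1.2 and Section~2.2]{SS}. Hence $\gl(m|n)=\g_-\oplus\g_0\oplus\g_+$ acts on it by derivations, where $\g_0=\gl(V)\oplus\gl(W)$ and $\g_{\pm}$ changes the internal degree by $\pm1$. Every non-zero $L_s^b$ is simple \cite{PW}, \cite{AW}, \cite{Sam}. Note that simplicity can be read off from the character, since the characters of simple modules are linearly independent. In a simple module, every non-zero $(\g_0\oplus\g_+)$-submodule contains the piece of top degree.

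\subsection{$A_{\infty}$-algebras}\label{subsec:Ainfty}

We refer to \cite{Keller} and \cite{LV} for this material. Our $A_\infty$-algebras are non-unital and have positive internal degrees. We write $\Br(\mf{z})=\bigoplus_{k\geq 0}\mf{z}[1]^{\oo k}$ for the bar construction, and $P(\mf{z})$ for the series of its homology, which is invariant under quasi-isomorphisms. We call $\mf{z}$ \defi{trivial} if all its operations $m_k$ vanish; in this case $P(\mf{z})^{-1}=1-t\,\mf{z}(t)$. Splitting a word in the bar construction of a direct product into maximal blocks taken from a single factor, we get
\begin{equation}\label{eq:product}
P\Big(\prod_i\mf{z}_i\Big)^{-1}-1=\sum_i\big(P(\mf{z}_i)^{-1}-1\big).
\end{equation}
If $I\subseteq\mf{m}^2$, then the acyclic closure of $\C$ over $S/I$ is a minimal resolution, built on $K(S/I)$ by adjoining variables \cite[Section~6.3]{Avramov}. Therefore
\begin{equation}\label{eq:P-via-K}
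\sum_i\big[\Tor_i^{S/I}(\C,\C)\big]\,t^i=\Big(\sum_i\big[\textstyle\bw^i(V\oo W)\big]\,t^i\Big)\cdot P(K_+(S/I)).
\end{equation}

An $A_{\infty}$-morphism from $\mf{z}$ to a dg algebra $\mf{a}$ is the same as a \defi{twisting cochain}: an element $\tau$ of degree $-1$ in the convolution algebra $(\Hom(\Br(\mf{z}),\mf{a}),D)$ with $D\tau+\tau^2=0$. All our vanishing results for Massey products come from the following gauge transformation.

\begin{lemma}\label{lem:gauge}
Let $\mf{a}$ be a dg ideal in a dg algebra $\mc{E}$, and let $\tau_0:\mf{z}\to\mf{a}$ be an $A_{\infty}$-morphism. Let $N$ be a trivial algebra, and let $v:N\to\mf{a}$ and $c:N\to\mc{E}$ be linear maps of degrees $0$ and $1$. Suppose that $\pd v=0$ and that the image of $v-\pd c$ annihilates $\mf{a}$ on both sides. Then there is an $A_{\infty}$-morphism $\mf{z}\times N\to\mf{a}$ whose linear part is that of $\tau_0$ on $\mf{z}$, and is $v$ on $N$.
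\end{lemma}

\begin{proof}
Adjoin a unit to $\mc{E}$. Using the projections from $\Br(\mf{z}\times N)$ to $\Br(\mf{z})$ and to $N[1]$, which are chain maps, we view $\tau_0,v,c$ in the convolution algebra. There $Dv=0$, and $Dc$ may be replaced by $v$ in any product with an $\mf{a}$-valued cochain. The element $g=1+c$ has degree $0$ and is invertible. The cochains
\[
y=\tau_0g+v,\qquad \tau=g^{-1}y
\]
take values in $\mf{a}$, and $Dy=-\tau_0^2g-\tau_0v=-\tau_0y$. Applying $D$ to $g\tau=y$ gives $v\tau+gD\tau=-\tau_0g\tau$, that is $gD\tau=-y\tau=-g\tau^2$. Thus $\tau$ is a twisting cochain, and it has the required linear part.
\end{proof}

\section{The linear strands of a determinantal ring form a Koszul algebra}\label{sec:koszul}

In this section we fix $b=(r+1,1)$ and write $L_s=L_s^b$.

\begin{theorem}\label{thm:koszul}
The algebra $H(R_b)=\bigoplus_{s\geq 0}L_s$ is Koszul with respect to the grading by $s$.
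\end{theorem}

We will produce a basis of Poincar\'e--Birkhoff--Witt type in the sense of Priddy \cite{Priddy}, indexed by pairs of standard tableaux. Let $U=\C^{s|s}$ have the ordered basis $u_1<u_1'<\cdots<u_s<u'_s$, with $u_i$ even and $u_i'$ odd. Let $\ll=(\alpha|\beta)$ have at most $s$ diagonal boxes. We label the $i$-th diagonal box and its arm by $u_i$, and its leg by $u_i'$. The content of this labelling is
\[
\wt(\ll)=(\alpha_1+1,\beta_1,\alpha_2+1,\beta_2,\ldots).
\]
The \defi{word} of a standard tableau of shape $\ll$ has as its $j$-th letter the label of the box containing $j$. We compare words by the last letter in which they differ. The \defi{initial word} of a tensor is the largest word that occurs in it.

\begin{lemma}\label{lem:words}
The lexicographically largest weight of $\SS_{\ll}U$ is $\wt(\ll)$, and it has multiplicity one. The initial words of the highest weight vectors of weight $\wt(\ll)$ in $U^{\oo|\ll|}$ are exactly the words of the standard tableaux of shape $\ll$.
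\end{lemma}

\begin{proof}
In a hook tableau the letter $u_1$ is confined to the first row. If it fills that row, then $u_1'$ is confined to the rest of the first column, and so on. This proves the first claim. For the second, write a highest weight vector of $\SS_{\mu+c}U\subseteq\SS_{\mu}U\oo U$ as $\sum_u\xi_u\oo u$, and take the largest $u$ with $\xi_u\neq 0$. Then $\xi_u$ is a highest weight vector of $\SS_{\mu}U$, and comparing weights shows that $u$ is the label of $c$. By induction, the word of each standard tableau is an initial word. These words are distinct, and their number is the dimension of the space in question.
\end{proof}

In particular $\SS_{(i|j)}V$ is the space of $\gl(1|1)$-highest weight vectors in $\Sym^{i+1}V\oo\bw^jV$, and
\begin{equation}\label{eq:triangular}
\SS_{\ll}V\subseteq\SS_{(i_1|j_1)}V\oo\SS_{(i_2|j_2)}V\quad\Longrightarrow\quad\wt(\ll)\geq_{\rm lex}(i_1+1,j_1,i_2+1,j_2).
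\end{equation}

\begin{lemma}\label{lem:products}
We have $L_1\cdot L_{s-1}=L_s$ for all $s\geq 1$. If $\alpha_1>\alpha_2$ and $\beta_1>\beta_2$, then the component $L(\alpha_1;\beta_1)\oo L(\alpha_2;\beta_2)\to L(\alpha_1,\alpha_2;\beta_1,\beta_2)$ of the multiplication is non-zero.
\end{lemma}

\begin{proof}
For $m=n=r+s$ the ring $R_b$ is Gorenstein, so $H(R_b)$ satisfies Poincar\'e duality \cite{AG}, with socle $L_s$. Hence $L_1\cdot L_{s-1}\neq 0$, and by functoriality the same is true whenever $m,n\geq r+s$. This product is a submodule of the simple module $L_s$, which proves the first claim.

For the second claim take $m=\beta_1+r+1$ and $n=\alpha_1+r+1$. Then $T=L(\alpha_1;\beta_1)$ is the top piece of $L_1$, and it is killed by $\g_+$. A summand of $L_2$ that occurs in $T\oo L(i;j)$ has the form $L(\alpha_1,i';\beta_1,j')$ with $i'+j'=i+j$. Applying (\ref{eq:triangular}) to $V$ and to $W$ gives $i'\geq i$ and $j'\geq j$, so
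\begin{equation}\label{eq:top}
T\cdot L(i;j)\subseteq L(\alpha_1,i;\beta_1,j),
\end{equation}
where the right side is zero if $i=\alpha_1$ or $j=\beta_1$. The annihilator of $L_1$ in $L_1$ is a proper submodule, hence zero, so $T\cdot L_1\neq 0$. As $T\cdot L_1$ is stable under $\g_0\oplus\g_+$, it contains the top piece of $L_2$. By (\ref{eq:top}) we get $T\cdot L(\alpha_1-1;\beta_1-1)\neq 0$.

Suppose that $T\cdot L(\alpha_2;\beta_2)=0$. The annihilator of $T$ in $L_1$ is stable under $\g_0\oplus\g_+$, and it meets the subspace $L_1(\C^{m-1},\C^{n-1})$. This subspace is a sum of weight spaces stable under $\gl(m-1|n-1)$. It is simple by its character, and its top piece lies in $L(\alpha_1-1;\beta_1-1)$. The annihilator then contains $L(\alpha_1-1;\beta_1-1)$, a contradiction. We conclude using (\ref{eq:top}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
Write $L_s^{\vee}\simeq L_s$ for the contravariant dual. By Lemma~\ref{lem:products}, the duals of the multiplication maps give inclusions
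\[
L^{\vee}_{s_1}\oo\cdots\oo L^{\vee}_{s_k}\subseteq(L_1^{\vee})^{\oo s}\subseteq\Sym(V\oo U)\oo\Sym(W\oo U),\qquad s=s_1+\cdots+s_k,
\]
where the two hooks in the $i$-th factor $L_1^{\vee}$ are embedded using the letters $u_i,u_i'$. The dual of the bar complex in weight $s$ is made of these subspaces and of the inclusions between them. We must show that it is exact for $k<s$, and it suffices to do so on multilinear weight spaces. There the ambient space has a basis of \defi{monomials}, namely pairs of words. We order them by the content of the first word (lexicographically), then by the first word, then by the second. With this order, the initial monomials of a tensor product of subspaces in consecutive sets of letters are the shuffles of initial monomials of the factors.

Let $s=2$, and consider a summand $\SS_{\ll}V\oo\SS_{\mu}W$ of $L_2^{\vee}$. By (\ref{eq:triangular}), the first words that occur in it have content at most $\wt(\ll)$. By Lemma~\ref{lem:products}, its projection to the contents $(\wt(\ll),\wt(\mu))$ is non-zero. By Lemma~\ref{lem:words}, the image is the tensor product of the two spaces of highest weight vectors. The initial monomials of $L_2^{\vee}$ are therefore the pairs of words of standard tableaux whose shapes appear in (\ref{eq:lascoux}).

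For arbitrary $s$, say that an initial monomial of $(L_1^{\vee})^{\oo s}$ is \defi{standard at $i$} if its letters of index $i$ and $i+1$ form such a pair. Adjacent boxes of a diagram lie in the same or in consecutive diagonal hooks. Hence the monomials that are standard at every $i$ correspond to the pairs of standard tableaux with shapes in (\ref{eq:lascoux}). Every initial monomial of $L_s^{\vee}$ is of this kind, and by counting dimensions all of them occur.

The associated graded of the dual bar complex is now a direct sum over monomials. The summand of a monomial has as basis the subsets of $\{1,\ldots,s-1\}$ containing all $i$ at which it is not standard. This summand is exact unless the monomial is nowhere standard, in which case it is concentrated in $k=s$.
\end{proof}

\section{The main theorem}\label{sec:main}

For a boundary box $b$ we let $\rho_b(s)=(s^r)$ if $b=(r+1,1)$, and $\rho_b(s)=(r^s)$ if $b=(1,r+1)$. To an invariant ideal $I$ we attach the numbers (possibly infinite)
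\[
p_b=\inf\{s\geq 1:\rho_b(s)+b\in I\},\qquad q_b=\sup\{s\geq 0:\rho_b(s)\notin I\}.
\]
We let $\mc{B}(I)$ be the set of boundary boxes for which $p_b$ is finite and $p_b\leq q_b$. This set is finite, since each of its elements belongs to a partition indexing a generator of $I$. We write $L^b_{[p,q]}$ for the non-unital algebra $L^b_{\geq p}/L^b_{>q}$, and define
\[
c^{p,q}_s(t)=\begin{cases}(-t)^{\lfloor s/p\rfloor}+t&\mbox{if }s\leq q,\\ (-t)^{\lfloor s/p\rfloor}-(-t)^{2+\lfloor(s-q-1)/p\rfloor}&\mbox{if }s>q.\end{cases}
\]
The polynomials $L^b_s(t)$ are given by (\ref{eq:lascoux}). For $m\times n$ matrices with $m\geq n$, the module $L_s^{(r+1,1)}$ is non-zero if and only if $s+r\leq n$, and $L_s^{(1,r+1)}$ is non-zero if and only if $s\leq n$ (here $s\geq 1$).

\begin{theorem}\label{thm:main}
Let $I\subseteq\mf{m}^2$ be a $\GL$-invariant ideal. There is an equivariant isomorphism of algebras
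\begin{equation}\label{eq:algebra}
\Tor^S_{>0}(S/I,\C)\simeq N\times\prod_{b\in\mc{B}(I)}L^b_{[p_b,q_b]},
\end{equation}
where $N$ has zero multiplication. Moreover $P_{S/I}(t)=(1+t)^{mn}/D_I(t)$, where
\begin{equation}\label{eq:denominator}
D_I(t)=1-tB_I(t)+\sum_{\substack{b\in\mc{B}(I)\\ q_b\geq 2p_b}}\ \sum_{s\geq 2p_b}c_s^{p_b,q_b}(t)\cdot L_s^b(t).
\end{equation}
The formula also holds for $\GL$-characters, with $(1+t)^{mn}$ replaced by $\sum_i[\bw^i(V\oo W)]\,t^i$.
\end{theorem}

\begin{corollary}\label{cor:golod}
The following are equivalent:
\begin{enumerate}
\item $S/I$ is Golod.
\item $\Tor^S_{>0}(S/I,\C)$ has zero multiplication.
\item There is no $b\in\mc{B}(I)$ with $q_b\geq 2p_b$ and $L^b_{2p_b}\neq 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (1)$\Rightarrow$(2) holds for any ring \cite[Section~5.2]{Avramov}. Lemma~\ref{lem:products} and its transpose give $L^b_p\cdot L^b_p=L^b_{2p}$, so (2)$\Rightarrow$(3) follows from (\ref{eq:algebra}). If (3) holds, then the double sum in (\ref{eq:denominator}) vanishes, which gives (1).
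\end{proof}

The negation of (3) is the numerical condition stated in the Introduction.

\begin{example}\label{ex:principal}
Let $I=I_{\ll}$, where $\ll$ has $\ell\leq n$ non-zero parts and $|\ll|\geq 2$. The set $\mc{B}(I)$ consists of the corners of $\ll$ that lie in the first row or column, and $q_b=\infty$ for each of them. We have $p_b=\ll_1$ for $b=(\ell,1)$, and $p_b=\ell$ for $b=(1,\ll_1)$. Thus $S/I_{\ll}$ fails to be Golod if and only if
\[
\ll_{\ell}=1\mbox{ and }n\geq 2\ll_1+\ell-1,\qquad\mbox{or}\qquad\ll_1>\ll_2\mbox{ and }n\geq 2\ell.
\]
In particular, a rectangle with at least two rows and two columns gives a Golod ring for matrices of every size. Since $B_I(t)$ is given by the Dyck patterns of \cite{RW18} and \cite{Huang}, the series $P_{S/I_{\ll}}(t)$ is completely explicit. For $\ll=(3,2)$ and $m=n=3$, the Betti table in \cite[Section~4]{RW18} yields
\[
D_I(t)=1-225t^2-1132t^3-2673t^4-3808t^5-3485t^6-2025t^7-691t^8-109t^9-t^{10}.
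\]
For the same $\ll$ and $m=n=4$ the ring is not Golod, and $D_I(t)=1-tB_I(t)+t^{17}+t^{18}$.
\end{example}

\begin{example}
For the $2\times2$ minors of a $3\times3$ matrix we have $\mc{B}(I)=\{(2,1)\}$, $p=1$, $q=\infty$, $L_1(t)=9t+16t^2+9t^3$ and $L_2(t)=t^4$. We get
\[
D_I(t)=1-9t^2-16t^3-9t^4+t^6=(1+t)^4(1-4t+t^2).
\]
This agrees with the fact that $S/I$ is Koszul, with Hilbert series $(1+4z+z^2)/(1-z)^5$.
\end{example}

\section{The proof of the main theorem}\label{sec:proof}

We construct an $A_{\infty}$-model of $K_+(S/I)$, one summand of (\ref{eq:H=N+Z}) at a time. Section~\ref{subsec:interior} treats $Z_b(I)$ for interior boxes, and Section~\ref{subsec:boundary} for boundary boxes. In Section~\ref{subsec:gluing} we show that different boxes do not interact, and that $N(I)$ splits off as a trivial factor. Throughout, $J_b$ denotes the ideal of $R_b$ spanned by the $S_{\nu}$ for which $b$ is addable to $\nu$.

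\subsection{Interior boxes}\label{subsec:interior}

\begin{proposition}\label{prop:interior}
Let $b$ be an interior box and let $M\subseteq J_b$ be an invariant ideal of $R_b$. There is an $A_{\infty}$-morphism from the trivial algebra $Z=\bigoplus_{\nu\in M}X_{\nu,\{b\}}$ to $K(M)$ which sends each of these cycles to its own homology class.
\end{proposition}

We will embed $M$ as an ideal in a ring of derived invariants, in whose Koszul complex these cycles bound. The mechanism resembles the vanishing of products in negative Tate cohomology \cite{BC}.

By transposition we may assume that $b=(x+1,y+1)$ with $x\geq y\geq 1$. Let $U=U_0\oplus U_1=\C^{x|y}$, let $\mf{h}=\gl(U)$, and consider the superalgebra
\[
A=\Sym(V\oo U\oplus U^*\oo W)=\bigoplus_{\nu,\kappa}\SS_{\nu}V\oo\SS_{\nu}U\oo\SS_{\kappa}U^*\oo\SS_{\kappa}W.
\]
The identity of $U$ defines a ring map $S\to A$. By Section~\ref{subsec:super} and Schur's lemma, it identifies $R_b$ with the ring of $\mf{h}$-invariants. The complex
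\[
C(A)=\big(\Sym(\mf{h}_{\bar1}^*)\oo A\big)^{\mf{h}_{\bar0}},
\]
whose differential is given by the action of $\mf{h}_{\bar1}$ on $A$, computes the derived invariants $H^{\bullet}(\mf{h},\mf{h}_{\bar0};A)$ \cite[Section~2]{BKN}. It is a dg algebra over $S$. We place $\Sym^j(\mf{h}_{\bar1}^*)$ in homological degree $-j$, and let $\mc{E}$ be the total complex of $K(C(A))$.

\begin{lemma}\label{lem:vanishing}
If $\ll,\mu,e,a$ satisfy (\ref{eq:RW}), then $\SS_{\ll}V\oo\SS_{\mu}W$ does not occur in strand $e$ of the homology of $\mc{E}$.
\end{lemma}

\begin{proof}
We take $\dim W$ large, and regard $U_0,U_1$ as ordinary vector spaces. Then $\mc{E}$ consists of the $\GL(U_0)\times\GL(U_1)$-invariants in an algebra with exterior generators
\[
\theta\in V\oo W,\qquad v_1\in V\oo U_1,\qquad w_1\in U_1^*\oo W,
\]
and polynomial generators
\[
v_0\in V\oo U_0,\qquad w_0\in U_0^*\oo W,\qquad f\in U_0^*\oo U_1,\qquad g\in U_1^*\oo U_0.
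\]
In matrix notation, and up to signs, the differential kills $f,g$ and sends
\[
\theta\mapsto v_0w_0+v_1w_1,\quad v_1\mapsto v_0f,\quad v_0\mapsto v_1g,\quad w_1\mapsto gw_0,\quad w_0\mapsto fw_1.
\]
Write $\#$ for the degree in a group of generators. Invariance under the center of $\GL(U_1)$ forces $\#v_1+\#f=\#w_1+\#g$. Hence the strand of an invariant monomial is
\begin{equation}\label{eq:strand}
\#v_0+\#v_1+\#f+\#g=\#v_0+2\#g+\#w_1.
\end{equation}

We filter by $\#w_1+2\#g$; this filtration is finite in each bidegree. In the associated graded complex only $\theta\mapsto v_0w_0$ and $v_1\mapsto v_0f$ survive, and they form the Koszul differential for $\Sym(V\oo\widetilde W)$, where $\widetilde W=W\oplus U_1$. Expanding $\Sym(U_1^*\oo U_0)$ by Cauchy's formula, we see that the associated graded is the $\GL(U_1)$-invariant part of the sum over $\tau$ of $\SS_{\tau}U_1^*\oo\bw(U_1^*\oo W)$ tensored with the Koszul complex of
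\[
\big(\SS_{\tau}U_0\oo\Sym(V\oo U_0)\oo\Sym(U_0^*\oo\widetilde W)\big)^{\GL(U_0)}=H^0\big(\mathbb{G},\SS_{\tau}\mc{Q}\oo\Sym(V\oo\mc{Q})\big).
\]
Here $\mathbb{G}$ is the Grassmannian of rank $x$ quotients $\mc{Q}$ of $\widetilde W$, with tautological subbundle $\mc{R}$. The bundle on the right has no higher cohomology. By the geometric technique \cite[Theorem~5.1.2]{Weyman}, the multiplicity space of $\SS_{\ll}V$ in the part of the Koszul homology with $\#v_0=l$ is $H^l(\mathbb{G},\SS_{\tau}\mc{Q}\oo\SS_{\ll'}\mc{R})$.

Suppose that this group is non-zero, and that it contributes $\SS_{\mu}W$ with $\#w_1=u$. By Bott's theorem \cite[Corollary~4.1.9]{Weyman}, the numbers
\[
\xi_i=\tau_i-i\quad(1\leq i\leq x),\qquad\eta_j=\ll'_j-x-j\quad(j\geq 1)
\]
are distinct, and $l$ is the number of pairs with $\xi_i<\eta_j$. The group equals $\SS_{\widetilde\mu}\widetilde W$, where the $\widetilde\mu_j-j$ are these numbers in decreasing order.

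For $j\leq a$ we have $\eta_j=\mu_j-y-j\geq a-y-j$ by (\ref{eq:RW}). Each $\xi_i$ is therefore smaller than at least $\min(a,a-y+i)-\tau_i$ of the $\eta_j$. Summing over $i$ gives
\begin{equation}\label{eq:ineq1}
l+|\tau|\geq xa-\binom{y}{2}.
\end{equation}
Next, $\mu$ is obtained by adding $u$ boxes to a subpartition of $\widetilde\mu$, so $u\geq\sum_{j\leq a}(\mu_j-\widetilde\mu_j)$. The $a$ largest of our numbers are $\xi_1,\ldots,\xi_k$ and $\eta_1,\ldots,\eta_{a-k}$ for some $k$. Hence
\begin{equation}\label{eq:ineq2}
\begin{aligned}
u&\geq y(a-k)+\sum_{j=a-k+1}^a(\mu_j-j)-\sum_{i=1}^k(\tau_i-i)\\
&\geq y(a-k)+k^2-|\tau|\ \geq\ ya-\frac{y^2}{4}-|\tau|.
\end{aligned}
\end{equation}
By (\ref{eq:strand}), (\ref{eq:ineq1}) and (\ref{eq:ineq2}), the contribution lies in strand
\[
l+2|\tau|+u\geq(x+y)a-\binom{y}{2}-\frac{y^2}{4}>(x+y)a-y^2\geq e,
\]
where the strict inequality uses $y\geq 1$.
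\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interior}]
Let $\widetilde M\subseteq A$ be the sum of the terms with $\nu\in M$. It is an $\mf{h}$-stable ideal, and its invariants are $M$. Every $\nu\in M$ has $\nu_x>y$, so $\SS_{\nu}U$ is typical. Each graded piece of $\widetilde M$ is thus an injective $\mf{h}$-module. It follows that $M\to C(\widetilde M)$ is a quasi-isomorphism, and hence so is the map of dg algebras
\[
K(M)\longrightarrow\mf{a}=K(C(\widetilde M)).
\]
Now $\mf{a}$ is a dg ideal of $\mc{E}$. By (\ref{eq:RW}) and Lemma~\ref{lem:vanishing}, the cycles in $Z\subseteq Z_b$ are boundaries in $\mc{E}$. Lemma~\ref{lem:gauge}, with $\mf{z}=0$ and $v=\pd c$, gives an $A_{\infty}$-morphism $Z\to\mf{a}$. We compose it with an $A_{\infty}$-quasi-inverse of $K(M)\to\mf{a}$.
\end{proof}

\subsection{Boundary boxes}\label{subsec:boundary}

Let $b$ be a boundary box, write $L_s=L_s^b$, and let $F_s\subseteq R_b$ be the ideal generated by $S_{\rho_b(s)}$, with $F_{\infty}=0$.

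\begin{proposition}\label{prop:boundary}
We have $L_s=X_{\rho_b(s),\{b\}}$ for $s\geq 1$. For an integer $p\geq 1$ and $p\leq q\leq\infty$, the product on $L_{[p,q]}$ extends to an $A_{\infty}$-structure with $m_1=0$, and the inclusion of cycles extends to an $A_{\infty}$-morphism $L_{[p,q]}\to K(F_p/F_{q+1})$. This structure is trivial if $q<2p$, while for $q\geq 2p$ we have
\begin{equation}\label{eq:interval}
P(L_{[p,q]})^{-1}=1-tL_{[p,q]}(t)+\sum_{s\geq 2p}c_s^{p,q}(t)\cdot L_s(t).
\end{equation}
\end{proposition}

\begin{proof}
By transposition we may assume that $b=(r+1,1)$. The partitions in $R_b$ have at most $r$ parts, so $F_sF_{s'}\subseteq F_{s+s'}$. We have $L_1\subseteq Z_b\subseteq K(F_1)$, and the projection in (\ref{eq:homotopy}) preserves each $K(F_s)$. Lemma~\ref{lem:products} then gives $L_s\subseteq K(F_s)$. Since $L_s$ is the strand $rs$ of $Z_b$, the first claim follows.

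\emph{The $A_{\infty}$-structure.} Homotopy transfer along (\ref{eq:homotopy}) gives operations $m_k$ on $Z_b$ and an $A_{\infty}$-morphism $(f_k):Z_b\to K(R_b)$ \cite{Merkulov}. Here $f_1$ is the inclusion, $m_1=0$, and for $k\geq 2$
\[
f_k=\sum_{0<i<k}\pm\, h(f_i\cdot f_{k-i}),\qquad m_k=\sum_{0<i<k}\pm\pr(f_i\cdot f_{k-i}).
\]
The operator $h$ removes one box, so it maps $K(F_s)$ to $K(F_{s-1})$. Let $s=s_1+\cdots+s_k$. By induction on $k$, and by comparing strands, we get
\begin{equation}\label{eq:weights}
f_k(L_{s_1},\ldots,L_{s_k})\subseteq K(F_{s-k+1}),\qquad m_k(L_{s_1},\ldots,L_{s_k})\subseteq L_{s-j},\quad j=\frac{k-2}{r},
\end{equation}
where $m_k=0$ unless $j$ is an integer. Since $s-k+1\geq\max s_i$, each $L_{\geq p}$ is an $A_{\infty}$-ideal, and $f_k$ lands in $K(F_p)$ as soon as one argument lies in $L_{\geq p}$. The structure and the morphism therefore pass to $L_{[p,q]}$. If all $s_i\geq p$ and $k\geq 2$, then $s-j\geq 2p$. This proves triviality when $q<2p$.

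\emph{A grading of the bar construction.} Assume that $q\geq 2p$. We replace $L_{[p,q]}$ by the quasi-isomorphic algebra $\mf{z}=L_{\geq p}\oplus\epsilon L_{>q}$, where $\epsilon$ has homological degree one, $\epsilon^2=0$ and $m_1(\epsilon u)=u$. For $u\in L_s$ define the \defi{excess} by
\[
e(u)=\lfloor s/p\rfloor-1,\qquad e(\epsilon u)=\lfloor(s-q-1)/p\rfloor,
\]
and extend it additively to $\Br(\mf{z})$. Every component of the bar differential raises the excess by at least one. For $m_1$ this holds because $q+1\geq 2p$. For $m_k$ with $k\geq 2$, the increase is at least $k-1-j\geq 1$ by (\ref{eq:weights}). We write the differential as $D_0+D'$, where $D_0$ is the part of $m_2$ that raises the excess by exactly one.

\emph{The homology of $D_0$ has excess zero.} Let $\mc{A}$ be the algebra with basis $1$, $z^s$ $(s\geq p)$ and $\epsilon z^s$ $(s>q)$. We give each basis element other than $1$ the degree $e+1$, with $e$ defined as above. The product of two basis elements is the obvious one if the degrees add, and is zero otherwise. The element $z^p$ is a central non-zero divisor of degree one, and $\mc{A}/z^p\mc{A}$ is concentrated in degrees $0$ and $1$. So $\mc{A}$ is Koszul \cite{BF}, which means that its bar homology has excess zero.

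Up to the usual sign twist, $D_0$ is the bar differential of the Segre product $\bigoplus_s\mc{A}^{(s)}\oo L_s$, where $\mc{A}^{(s)}$ is the part of $\mc{A}$ with exponent $s$. We argue as in the standard treatment of Segre products. By Theorem~\ref{thm:koszul} and Backelin's criterion \cite[Chapter~2, Theorem~4.1]{PP}, the space $L_1^{\oo s}$ has a basis such that each of the $s-1$ subspaces of quadratic relations is spanned by a subset of it. For a basis vector $u$, let $\Gamma(u)\subseteq\{1,\ldots,s-1\}$ record the subspaces that contain it. Then $L_{s_1}\oo\cdots\oo L_{s_k}$ has as basis those $u$ for which $\Gamma(u)$ consists of partial sums of $s_1,\ldots,s_k$. The weight $s$ part of the complex thus splits as a sum over $u$. The summand of $u$ is a tensor product of weight components of the bar complex of $\mc{A}$, one for each interval cut out by $\Gamma(u)$. Its homology therefore has excess zero.

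\emph{Conclusion.} Consider the triple consisting of minus the total weight, minus the number of $\epsilon$'s, and the sum of the excess and the length. The operator $D_0$ preserves this triple, and every component of $D'$ increases it lexicographically. We may therefore apply the homological perturbation lemma, with a homotopy for $D_0$ that preserves the triple and lowers the excess by one. The resulting differential on the homology of $D_0$ raises the excess, so it is zero.

Hence $P(\mf{z})$ is the series of the homology of $D_0$. We compute it as an Euler characteristic, by counting an element of homological degree $i$ and excess $e$ as $t^i(-t)^e$. This gives
\[
P(\mf{z})^{-1}=1-t\sum_{s\geq p}(-t)^{\lfloor s/p\rfloor-1}L_s(t)-t^2\sum_{s>q}(-t)^{\lfloor(s-q-1)/p\rfloor}L_s(t),
\]
which is (\ref{eq:interval}).
\end{proof}

\subsection{Arbitrary invariant ideals}\label{subsec:gluing}

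Fix an invariant ideal $I\subseteq\mf{m}^2$. For each box $b\neq(1,1)$, let $M_b\subseteq J_b$ be the ideal of $R_b$ spanned by the $S_{\nu}$ with $\nu+b\in I$. A partition containing both such a $\nu$ and the box $b$ lies in $I$. The inclusions $S_{\nu}\subseteq S$ therefore define a homomorphism of non-unital $S$-algebras $\pi_b:M_b\to S/I$. We give
\[
M=\bigoplus_bM_b\ \subseteq\ J=\bigoplus_bJ_b
\]
the componentwise multiplication, and let $\pi=\sum_b\pi_b:M\to S/I$.

\begin{lemma}\label{lem:orthogonal}
We have $\pi(M_b)\cdot\pi(M_c)=0$ for $b\neq c$, so $\pi$ is a homomorphism. Its kernel is an ideal of $J$.
\end{lemma}

\begin{proof}
Let $S_{\kappa}\subseteq S_{\nu}\cdot S_{\ll}$, where $\nu+b\in I$ and $\ll+c\in I$. By Lemma~\ref{lem:addable}, $\kappa$ contains $b$ or $c$, so $\kappa\in I$. This proves the first claim.

The kernel is spanned by elements $(a_c)_c$ whose components all lie in the same $S_{\ll}$. The product of such an element with $u\in J_b$ is $ua_b\in M_b$, and we may assume that $a_b\neq 0$. Then either $\ll\in I$, or $a_c\neq 0$ for some $c\neq b$, in which case $\ll+c\in I$. The partitions occurring in $ua_b$ contain $\ll$, and in the second case they also contain $c$, by Lemma~\ref{lem:addable}. So $\pi(ua_b)=0$.
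\end{proof}

It follows that $\mf{a}=K(M/\ker\pi)$ is a dg ideal in $\mc{E}=K(J/\ker\pi)$, and also a dg subalgebra of $K_+(S/I)$.

\begin{lemma}\label{lem:N}
There are linear maps $v:N(I)\to\mf{a}$ and $c:N(I)\to\mc{E}$ such that $v$ sends each class to a cycle representing it, and the image of $v-\pd c$ annihilates $\mf{a}$.
\end{lemma}

\begin{proof}
Fix $(\ll,\sigma)$ with $|\sigma|\geq 2$. The complex $K_{\ll,\sigma}$ is exact, with $d$ as a contracting homotopy up to non-zero scalars. Its contribution to $N(I)$ is thus represented by the elements $d\omega=\sum_{b\in\sigma}d_b\omega$, where $\omega$ is a cycle in $K(I)\cap K_{\ll,\sigma}$. We choose $\omega$ linearly and equivariantly. Since $\omega\in K(I)$, we may view $d_b\omega$ as an element of $K(M_b)$. We let $v$ be the image of $(d_b\omega)_b$ in $\mf{a}$. It is enough to show, for each $b\in\sigma$, that $d_b\omega$ annihilates $\mf{a}$ or is a boundary in $K(J_b)$. Let $\ll^b=\ll\cup(\sigma\setminus\{b\})$.

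Suppose that $\ll^b\in I$. A partition $\nu$ occurring in $d_b\omega$ satisfies $\ll\subseteq\nu\subseteq\ll^b$. The boxes of $\ll^b\setminus\nu$ are addable to $\nu$ and different from $b$. By Lemma~\ref{lem:addable}, every partition in the product $S_{\nu}\cdot M_b\subseteq R_b$ contains $\ll^b$, so this product lies in $\ker\pi$. The products with the other components of $M$ are zero by definition. Hence $d_b\omega$ annihilates $\mf{a}$.

Suppose that $\ll^b\notin I$. Then every partition occurring in $\omega$ contains $b$, so $\pd_b\omega=0$. On the image of $K_{\ll,\sigma}$ in $K(R_b)$ the differential is $\pd-\pd_b$, which kills $\omega$ and anticommutes with $d_b$. Thus $d_b\omega$ is a cycle in $K(J_b)$. For any $b'\in\sigma\setminus\{b\}$, it is the boundary of $\Delta_{b'}^{-1}d_{b'}d_b\omega\in K(J_b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $Z_{(1,1)}(I)=0$ because $I\subseteq\mf{m}^2$. For an interior box $b$ we regard $Z_b(I)$ as a trivial algebra. Proposition~\ref{prop:interior} gives an $A_{\infty}$-morphism $Z_b(I)\to K(M_b)$, which we compose with $\pi_b$.

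For a boundary box $b$, the first claim of Proposition~\ref{prop:boundary} shows that $Z_b(I)=L^b_{[p_b,q_b]}$ if $b\in\mc{B}(I)$, and that $Z_b(I)=0$ otherwise. In the first case $F_{p_b}\subseteq M_b$ and $\pi_b(F_{q_b+1})=0$. The proposition then gives an $A_{\infty}$-structure on $Z_b(I)$ and a morphism from it to $K(\pi(M_b))$.

By Lemma~\ref{lem:orthogonal}, the subalgebras $K(\pi(M_b))$ of $\mf{a}$ annihilate each other. The sum of the corresponding twisting cochains is therefore an $A_{\infty}$-morphism $\prod_bZ_b(I)\to\mf{a}$. Regarding $N(I)$ as a trivial algebra, we obtain from Lemmas~\ref{lem:gauge} and~\ref{lem:N} an $A_{\infty}$-morphism
\[
N(I)\times\prod_bZ_b(I)\longrightarrow\mf{a}\subseteq K_+(S/I).
\]
It induces the identification (\ref{eq:H=N+Z}) on homology, so it is a quasi-isomorphism. This proves (\ref{eq:algebra}), with $N$ the sum of $N(I)$ and of the $Z_b(I)$ for interior $b$.

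Finally we apply (\ref{eq:product}). A trivial factor $\mf{z}$ contributes $-t\,\mf{z}(t)$, and the remaining factors contribute according to (\ref{eq:interval}). We get $P(K_+(S/I))^{-1}=D_I(t)$. The theorem follows from (\ref{eq:P-via-K}), by evaluating at $V=\C^m$ and $W=\C^n$.
\end{proof}

\end{document}
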